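\documentclass[12pt]{iopart}
\newcommand{\sn}{\mathop{\mathrm{sn}}\nolimits}
\newcommand{\cn}{\mathop{\mathrm{cn}}\nolimits}
\newcommand{\dn}{\mathop{\mathrm{dn}}\nolimits}
\newcommand{\re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\im}{\mathop{\mathrm{Im}}\nolimits}

\begin{document}
\title{The Three-Body Choreography on the Lemniscate from an Orthogonal Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Fujiwara, Fukuda and Ozaki
that three unit masses, spaced by a third of the period on the lemniscate
$z(t)=\sn t/(1-\rmi\cn t)$ with $k^2=(2+\sqrt{3})/4$,
move according to the potential energy
$\sum_{j<l}(\frac{1}{2}\ln r_{jl}-\frac{\sqrt{3}}{24}r_{jl}^2)$.
By the addition theorem, the bodies define three orthogonal rows of equal length
in a $3\times3$ matrix, so its columns are orthogonal too.
This shows that the center of mass is at rest and that three unit complex numbers,
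one for each body, add up to $\sqrt{3}$.
The cubic with these three roots then gives the force.
We also recover the uniqueness of the modulus, all the conserved quantities found
by those authors, and the hyperbola on which the three tangent lines meet.
Time is real throughout, and no poles, residues or series expansions are used.
\end{abstract}

\section{Introduction}
A periodic solution of an $N$-body problem is called a choreography
when all the bodies run along one closed curve, separated by equal delays.
For three bodies under Newtonian gravity, a choreography shaped like a figure eight
was computed by C.~Moore~\cite{moore}, proved to exist by
A.~Chenciner and R.~Montgomery~\cite{cm},
and studied numerically by C.~Sim\'{o}~\cite{simo}.
T.~Fujiwara, H.~Fukuda and H.~Ozaki~\cite{ffo} discovered a figure eight
that can be written in closed form.
Its curve is the lemniscate of Bernoulli, and its potential energy is a logarithmic
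attraction plus a quadratic repulsion.

The proof in \cite{ffo} works in complex time.
Starting from a table of special values of $\sn$, $\cn$ and $\dn$,
it locates the poles of two elliptic functions and shows that their residues cancel
in sums over the bodies.
For the equation of motion it finds the triple zeros of the difference of two positions,
expands this difference to the fifth order, and matches principal parts at four poles.
Later papers treat more bodies and more constants of motion
\cite{ffoN,lopez,turbiner}, partly by computer calculation,
and M.~B.~Villarino~\cite{villarino} has given a detailed account of how the modulus
is determined in \cite{ffo}.
We know of no earlier proof of the whole theorem that is simpler than the original one.

Here we derive the theorem from one addition formula and elementary algebra.
There are two steps.
First, the sums that were evaluated by residues are scalar products of the columns
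of an orthogonal matrix.
Second, the same sums already determine the force on a body from its own position,
so the equation of motion needs no further work with elliptic functions.

Several ingredients are not ours.
The complex coordinate, the one-body formulas for the speed and the curvature,
and the idea of testing the modulus at $t=K$ come from \cite{ffo}.
An identity equivalent to our $u_1+u_2+u_3=\sqrt{3}$ also appears there,
where it serves for the moment of inertia and the angular momentum.
All of these are proved again below.
The form of the addition theorem that we use is the one behind Jacobi's treatment of
Poncelet polygons (see \cite{schechtman}), and \eref{eq:kD} is Legendre's
trisection equation (see \cite{villarino}) in another variable.
Orthogonal frames whose axes slide on a quadric cone, as ours do,
are classical (see \cite{stachel}).
Other identities for Jacobi functions at equally spaced points
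are given by A.~Khare and U.~Sukhatme~\cite{ks}.

Section~\ref{sec:statement} sets up the motion and states the theorem,
which is proved in section~\ref{sec:proof}.
Section~\ref{sec:hyperbola} applies the same algebra to the tangent lines,
and section~\ref{sec:summary} sums up.

\section{Three bodies on the lemniscate}
\label{sec:statement}
Let $s=\sn t$, $c=\cn t$ and $d=\dn t$ be the Jacobi functions of real $t$
with modulus $0\le k<1$, and let $K$ be the quarter period.
Thus $s^2+c^2=1$, $d=\sqrt{1-k^2s^2}>0$, $\dot{s}=cd$ and $\dot{c}=-sd$.
We write points of the plane as $z=x+\rmi y$.
The point
\begin{equation}
\label{eq:z}
z(t)=\frac{s}{1-\rmi c}=\frac{s+\rmi sc}{1+c^2}
\end{equation}
runs along the lemniscate $(x^2+y^2)^2=x^2-y^2$ with period $4K$.
We attach to it the unit complex number
\begin{equation}
\label{eq:u}
u(t)=\frac{1+\rmi c}{1-\rmi c}=\frac{s^2+2\rmi c}{1+c^2}.
\end{equation}

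A single body obeys the following relations for every modulus.
From the definitions and $s^2=1-c^2$,
\begin{equation}
\label{eq:zu}
z=u\bar{z},\qquad 2z^2=1+u^2,\qquad |z|^2=\re u.
\end{equation}
Differentiating the middle relation gives
\begin{equation}
\label{eq:udot}
u\dot{u}=2z\dot{z},\qquad\mbox{that is,}\qquad \dot{u}=2\bar{z}\dot{z}.
\end{equation}
The velocity is $\dot{z}=-\rmi d(1+\rmi c)/(1-\rmi c)^2$, which never vanishes.
Put $m=k^2-\frac{1}{2}$, so that $d^2=\frac{1}{2}(1+c^2)-ms^2$. Then
\begin{equation}
\label{eq:vel}
\dot{z}^2=-u^3|\dot{z}|^2,\qquad
|\dot{z}|^2=\frac{d^2}{1+c^2}=\frac{1}{2}-m|z|^2.
\end{equation}
By the first of these, the tangent turns at the rate $\frac{3}{2}|\dot{u}|$,
which is $3|z||\dot{z}|$ by \eref{eq:udot}.
Hence the curvature is
\begin{equation}
\label{eq:curv}
\rho^{-1}=3|z|.
\end{equation}

Now place three unit masses at
\begin{equation}
z_j=z(t_j),\qquad (t_1,t_2,t_3)=(t,\ t+4K/3,\ t-4K/3).
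\end{equation}
We define $s_j$, $c_j$, $u_j$ and $\rho_j$ in the same way, and put $r_{jl}=|z_j-z_l|$.
The theorem of Fujiwara, Fukuda and Ozaki consists of three statements.

(i) The center of mass is at rest if and only if
\begin{equation}
\label{eq:k}
k^2=\frac{2+\sqrt{3}}{4},
\end{equation}
and in that case $z_1+z_2+z_3=0$.

(ii) For this modulus, at all times,
\begin{eqnarray}
\sum_j|z_j|^2=\sqrt{3},\qquad \sum_j\im(\bar{z}_j\dot{z}_j)=0,
\label{eq:cons1}\\
\sum_j|\dot{z}_j|^2=\frac{3}{4},\qquad \sum_j\rho_j^{-2}=9\sqrt{3},\qquad
\sum_{j<l}r_{jl}^2=3\sqrt{3},
\label{eq:cons2}\\
r_{12}^2\,r_{23}^2\,r_{31}^2=\frac{3\sqrt{3}}{2}.
\label{eq:cons3}
\end{eqnarray}
The sums in \eref{eq:cons1} are the moment of inertia and the angular momentum.

(iii) For this modulus the bodies never collide, and
\begin{equation}
\label{eq:motion}
\ddot{z}_j=\frac{1}{2}\sum_{l\ne j}\frac{z_l-z_j}{r_{jl}^2}+\frac{\sqrt{3}}{4}z_j,
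\qquad j=1,2,3.
\end{equation}
By (i), the last term also equals $\frac{\sqrt{3}}{12}\sum_{l\ne j}(z_j-z_l)$.
So \eref{eq:motion} says that the motion solves Newton's equations
for each of the two potential energies
\begin{eqnarray}
U=\sum_{j<l}\frac{1}{2}\ln r_{jl}-\frac{\sqrt{3}}{8}\sum_j|z_j|^2,\\
V=\sum_{j<l}\left(\frac{1}{2}\ln r_{jl}-\frac{\sqrt{3}}{24}r_{jl}^2\right).
\end{eqnarray}

\section{Proof}
\label{sec:proof}
\subsection{The modulus and the center of mass}
We start from the classical addition formula\footnote{
See \cite[equation (4.3.2)]{schechtman}.
It follows on eliminating $\dn a\dn b$ between the textbook formulas
$(1-k^2\sigma^2)\cn(a-b)=\cn a\cn b+\sigma\dn a\dn b$ and
$(1-k^2\sigma^2)\dn(a-b)=\dn a\dn b+k^2\sigma\cn a\cn b$,
where $\sigma=\sn a\sn b$ \cite[chapter 22]{ww}.}
\begin{equation}
\label{eq:add}
\cn a\cn b+\dn(a-b)\sn a\sn b=\cn(a-b).
\end{equation}
Put $C=\cn(4K/3)<0$ and $D=\dn(4K/3)>0$.
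Any two of the $t_j$ differ by $\pm4K/3$ modulo $4K$,
so $c_jc_l+Ds_js_l=C$ for $j\ne l$.
For bodies 2 and 3 at $t=0$ this reads $C^2-D(1-C^2)=C$,
and cancelling $1-C$ gives $C=-D/(1+D)$.
Therefore, at all times,
\begin{equation}
\label{eq:orth}
s_js_l+\frac{c_jc_l}{D}+\frac{1}{1+D}=0\qquad(j\ne l).
\end{equation}
Inserting the value of $C$ in $D^2=1-k^2(1-C^2)$ gives
\begin{equation}
\label{eq:kD}
1-k^2=\frac{D^2(2+D)}{2+1/D}.
\end{equation}
The right side is strictly increasing for $D>0$,
and it equals $(2-\sqrt{3})/4$ at $D=(\sqrt{3}-1)/2$.
So condition \eref{eq:k} is equivalent to
\begin{equation}
\label{eq:D}
D=\frac{\sqrt{3}-1}{2}.
\end{equation}

Suppose that $z_1+z_2+z_3$ is constant.
It vanishes at $t=0$ because $z$ is odd, and hence also at $t=K$.
There $s_1=1$ and $c_1=0$, so $s_2=s_3=-1/(1+D)$ by \eref{eq:orth}.
Since $\re z=s/(2-s^2)$, we have
\[
0=\re(z_1+z_2+z_3)=1-\frac{2(1+D)}{2(1+D)^2-1}.
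\]
This means $2D(1+D)=1$, whose positive root is \eref{eq:D}.

Conversely, assume \eref{eq:D} from now on.
Then $1/D=\sqrt{3}+1$ and $1/(1+D)=\sqrt{3}-1$; call these numbers $\alpha^2$ and $\beta^2$.
Let $M$ be the real $3\times3$ matrix with rows
\begin{equation}
\frac{1}{\sqrt{1+c_j^2}}\,(s_j,\ \alpha c_j,\ \beta),\qquad j=1,2,3.
\end{equation}
The rows are orthogonal by \eref{eq:orth}.
Each has squared length $\sqrt{3}$, because
$s^2+\alpha^2c^2+\beta^2=\sqrt{3}(1+c^2)$.
Thus $3^{-1/4}M$ is an orthogonal matrix, and the columns of $M$
are also orthogonal with squared length $\sqrt{3}$. In particular,
\[
\sum_j\frac{s_j}{1+c_j^2}=\sum_j\frac{s_jc_j}{1+c_j^2}=\sum_j\frac{c_j}{1+c_j^2}=0,
\qquad \sum_j\frac{s_j^2}{1+c_j^2}=\sqrt{3}.
\]
By \eref{eq:z} and \eref{eq:u}, these four equations are exactly
\begin{equation}
\label{eq:sums}
z_1+z_2+z_3=0,\qquad u_1+u_2+u_3=\sqrt{3}.
\end{equation}
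This proves (i).

\subsection{Conserved sums}
Since $|z|^2=\re u$ and $\bar{z}\dot{z}=\dot{u}/2$,
the two laws \eref{eq:cons1} follow from $\sum u_j=\sqrt{3}$ and its time derivative.
Summing \eref{eq:vel}, where now $m=\sqrt{3}/4$, and the square of \eref{eq:curv}
gives the first two laws in \eref{eq:cons2}.
The third follows from $\sum_{j<l}r_{jl}^2=3\sum|z_j|^2-|\sum z_j|^2$.

\subsection{Equation of motion and product of the distances}
Let $w=u_1u_2u_3$.
As $|u_j|=1$, we have $u_1u_2+u_2u_3+u_3u_1=w\sum\bar{u}_j=\sqrt{3}\,w$. Hence
\begin{equation}
\label{eq:Q}
Q(X)=\prod_j(X-u_j)=X^2(X-\sqrt{3})+w(\sqrt{3}X-1).
\end{equation}
Also $\sum u_j^2=3-2\sqrt{3}\,w$, so $\sum z_j^2=3-\sqrt{3}\,w$ by \eref{eq:zu}.

A shift of time by $4K/3$ permutes the bodies cyclically,
so it is enough to treat $z=z_1$, $u=u_1$.
From $z_2+z_3=-z$ and $2z^2=1+u^2$ we get
\begin{eqnarray}
2z_2z_3=2z^2-\sum_j z_j^2=u^2-2+\sqrt{3}\,w,\label{eq:z2z3}\\
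2(z_2-z)(z_3-z)=4z^2+2z_2z_3=3u^2+\sqrt{3}\,w.
\end{eqnarray}
Now $Q(u)=0$ gives $w=u^2(\sqrt{3}-u)/(\sqrt{3}\,u-1)$, and the last equation becomes
\begin{equation}
\label{eq:key}
(z_2-z)(z_3-z)=\frac{\sqrt{3}\,u^3}{\sqrt{3}\,u-1}=\frac{\sqrt{3}\,u^2}{\sqrt{3}-\bar{u}}.
\end{equation}
This is never zero, so there are no collisions.
Taking absolute values and multiplying over the three bodies, we obtain
$r_{12}^2r_{23}^2r_{31}^2=3\sqrt{3}/|Q(\sqrt{3})|$.
Since $Q(\sqrt{3})=2w$, this is \eref{eq:cons3}, and (ii) is proved.

By the conjugate of \eref{eq:key} and $u\bar{z}=z$,
the attractive force in \eref{eq:motion} is
\begin{equation}
\label{eq:force}
\fl
\frac{1}{2}\left(\frac{1}{\bar{z}_2-\bar{z}}+\frac{1}{\bar{z}_3-\bar{z}}\right)
=\frac{-3\bar{z}}{2(\bar{z}_2-\bar{z})(\bar{z}_3-\bar{z})}
=\left(\frac{\sqrt{3}}{2}u^2-\frac{3}{2}u\right)z.
\end{equation}
For the acceleration, insert $|z|^2=(u+u^{-1})/2$ in \eref{eq:vel} to get
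$2\dot{z}^2=mu^4-u^3+mu^2$.
Differentiate, use $u\dot{u}=2z\dot{z}$, and divide by $4\dot{z}$. The result is
\begin{equation}
\label{eq:acc}
\ddot{z}=\left(2mu^2-\frac{3}{2}u\right)z+mz.
\end{equation}
With $m=\sqrt{3}/4$, the first term is the attraction \eref{eq:force}
and the second is the repulsion in \eref{eq:motion}.
This proves (iii) and completes the proof of the theorem.

\section{Three tangent lines and the rectangular hyperbola}
\label{sec:hyperbola}
It is also stated in \cite{ffo}, with the calculation omitted,
that the common point of the tangent lines at the three bodies
traces the hyperbola $x^2-y^2=1$.
The cubic \eref{eq:Q} gives a formula for this point.

A point $\zeta$ lies on the tangent line at $z$ when $(\zeta-z)/\dot{z}$ is real.
By \eref{eq:vel} and \eref{eq:zu}, this condition is
\begin{equation}
\label{eq:tangent}
\zeta+u^3\bar{\zeta}=z+u^3\bar{z}=2z^3.
\end{equation}
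Put $p=z_1z_2z_3$, $A=\sqrt{3}\,w-1$ and $B=\sqrt{3}-w$.
Then $p=w\bar{p}$, $B=w\bar{A}$ and $Q(\pm\rmi)=B\pm\rmi A$, so
\begin{equation}
\label{eq:AB}
A^2+B^2=Q(\rmi)Q(-\rmi)=\prod_j(1+u_j^2)=8p^2.
\end{equation}
Expanding both sides verifies the polynomial identity
\[
\fl
(1+u^2)^2(u^2-2+\sqrt{3}\,w)-2(A+u^3B)=(u^3+\sqrt{3}\,u^2+3u+\sqrt{3})\,Q(u).
\]
Its right side vanishes, and its first term is $8z^3p$ by \eref{eq:zu} and \eref{eq:z2z3}.
Hence
\begin{equation}
\label{eq:meet}
A+u_j^3B=4z_j^3p,\qquad j=1,2,3.
\end{equation}

If $p\ne0$, take
\begin{equation}
\zeta=\frac{A}{2p}=\frac{\sqrt{3}\,u_1u_2u_3-1}{2z_1z_2z_3},
\qquad\mbox{so that}\qquad\bar{\zeta}=\frac{B}{2p}.
\end{equation}
This point is on all three tangent lines by \eref{eq:tangent} and \eref{eq:meet}.
By \eref{eq:AB} it satisfies $\re\zeta^2=1$, which is the equation of the hyperbola.
If $p=0$, then $u_j^3=-A/B$ for every $j$, so the tangent lines are parallel.
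One body is then at the origin, where the tangent line is one of the asymptotes $y=\pm x$,
so the three lines meet on the hyperbola at infinity.

The whole hyperbola is traced.
Indeed, $\zeta(t)$ is continuous and unbounded between the consecutive zeros
$2K/3$ and $4K/3$ of $p$, and $\zeta(2K-t)=\overline{\zeta(t)}$,
so it covers one branch.
The symmetry $\zeta(-t)=-\zeta(t)$ gives the other.
The rules for selecting the bodies among the contact points of the tangents from $\zeta$
are reported in \cite{ffo} as observations, and we do not treat them here.

\section{Summary}
\label{sec:summary}
We have proved the theorem of Fujiwara, Fukuda and Ozaki
from the single addition formula \eref{eq:add}.
For any modulus, that formula attaches three mutually orthogonal vectors to the bodies.
For the modulus \eref{eq:k}, their squared lengths are proportional to $1+c_j^2$,
the denominator in the parameterization of the lemniscate.
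Passing from rows to columns then gives the two sums \eref{eq:sums}.

These two sums are all that the rest of the argument needs to know about the spacing
of the bodies.
Together with the relations for one body, they give the conserved quantities
\eref{eq:cons1}--\eref{eq:cons3}, the equation of motion \eref{eq:motion}
for both $U$ and $V$, and the rectangular hyperbola.

\end{document}
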